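# Fermi Surface and Quasiparticles of the Two-Body Random Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $M$ fermions in $N$ orbitals with Hamiltonian $H=H_0+V$. Here $H_0$ is a one-body operator with limiting density of states $\rho$, and $V$ is a Gaussian two-body interaction of strength $\lambda$, the complex Sachdev–Ye–Kitaev interaction. Both terms are extensive, and $M/N\to f\in(0,1)$. We prove that the ground state has a sharp Fermi surface for every $\lambda>0$: as $N\to\infty$, the occupation numbers jump exactly at the Fermi level $\varepsilon_F$ of $H_0$. If $\rho$ is bounded above and below near $\varepsilon_F$, the height $Z$ of the jump satisfies $Z^{-1}-1\asymp\lambda^2/(1+\lambda)$. If $\rho$ behaves like $|\varepsilon-\varepsilon_F|^{-\gamma}$ with $\gamma<2/3$, the jump is present if and only if $\gamma<1/3$. We also identify $Z$ as the quasiparticle weight and obtain Landau's quadratic damping law. The results hold for all states whose energy is within $o(N)$ of the minimum. The main tool is a Dyson equation that holds in operator norm on the whole Fock space.

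## 1. Introduction

Fermi liquid theory makes three basic predictions about the ground state of interacting fermions. The occupation numbers of the one-particle levels have a jump, whose height $Z$ is the weight of a quasiparticle [Mi]. The interaction does not change the number of levels below the jump [LW, Lu]. The damping at distance $x$ from the chemical potential is of order $x^2$.

Proofs of such statements have relied on a small coupling constant. Feldman, Knörrer and Trubowitz [FKT] constructed a weakly coupled two-dimensional Fermi liquid with an asymmetric Fermi curve. Weakly coupled models at low positive temperature were treated in [DR, BGM]. For the mean-field Fermi gas, a jump was established in [BL, BLN] for trial states of nearly minimal energy.

Random two-body interactions were introduced in nuclear physics by French and Wong [FW] and by Bohigas and Flores [BF]. With many particles and no one-body term they give the Sachdev–Ye–Kitaev (SYK) model, the standard example of a metal without quasiparticles [SY, CGPS]. For the Majorana version of that model, the norm was bounded in [FTW, BKM] and the free energy was shown to converge at high temperature in [GPSZ]. Recently He [He] derived the Schwinger–Dyson equation at every positive temperature and found the limit of the ground state energy. These works concern the pure interaction, where there is no Fermi level.

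We consider the sum of a one-body term and a random interaction,
$$
H=\sum_{i}\varepsilon_ia_i^*a_i+\sum_{i<j,\;k<l}J_{ijkl}\,a_i^*a_j^*a_la_k,\qquad \mathbb E|J_{ijkl}|^2=\frac{2\lambda^2}{N^3}.\tag{1.1}
$$
The levels $\varepsilon_i$ have a limiting density $\rho$, and $\lambda$ is fixed. The question is whether the Fermi surface of the first term survives the second.

The expected answer is that it does, however large $\lambda$ is. Song, Jian and Balents [SJB], following work of Parcollet and Georges [PG] on a related model, predicted a heavy Fermi liquid with mass enhancement of order $\lambda$. Haldar, Banerjee and Shenoy [HBS] predicted that a singularity $|\varepsilon-\varepsilon_F|^{-\gamma}$ of $\rho$ destroys the Fermi liquid when $\gamma$ passes $1/3$. The papers [SJB, HBS] use a formal large-$N$ saddle point, scaling arguments and numerics. They are phrased for arrays of SYK systems, whose homogeneous saddle point equations are those of (1.1).

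We prove these predictions for the ground states of (1.1), at every filling and every coupling. Theorem 2.4 shows that each limiting occupation profile $\bar n$ is continuous away from the free Fermi level $\varepsilon_F$. If $\rho$ is bounded above and below near $\varepsilon_F$, then
$$
\frac{c}{1+\lambda}\le \bar n(\varepsilon_F-)-\bar n(\varepsilon_F+)\le\frac{C}{1+\lambda},\qquad(\lambda>0).\tag{1.2}
$$
The theorem also establishes the threshold $\gamma=1/3$ and decides the borderline case. Theorems 2.5 and 2.6 describe the quasiparticles.

We do not prove that the profile is unique when $\lambda$ is large, and our statements apply to every limit point. For small $\lambda$ we prove uniqueness. We make no claim on the scale $1/N$ of individual levels.

The proof has three steps. In the first, we show that the retarded Dyson equation holds as an identity between operators, up to errors of norm $O(N^{-1/4})$. Since Fock space has dimension $2^N$, this requires moments of order $N$. We estimate them by Gaussian integration by parts, as in the proof of the noncommutative Khintchine inequality in [Tr]. For a general observable such moments only give a bound of order one. The anticommutator in the retarded Green function removes one free index, and this makes the error small. The required a priori bounds are indexed by graphs, in the spirit of [AMP].

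In the second step we use that the collective observables commute as $N\to\infty$, an instance of the classical limit discussed by Yaffe [Ya]. A sequence of states then defines a probability measure. We test minimality of the energy against unitary and dissipative perturbations; the latter device is due to Fannes and Verbeure [FV]. It follows that the measure is carried by solutions of the zero-temperature Dyson equation. Unlike the argument in [He], this needs neither a positive temperature nor uniqueness of the solution.

In the third step we analyze an arbitrary solution. An a priori bound on the self-energy justifies the Luttinger–Ward argument [LW], which is known to acquire an anomalous term in the pure SYK model [GPS]. The Green function then inherits the bounds on $\rho$ at $\varepsilon_F$, a pinning effect noted by Müller-Hartmann [MH]. The weight $Z$ comes from Aronszajn's formula for an atom [Ar] and a linear expansion of the subordination function. Lee and Schnelli [LS] used such an expansion to compute eigenvector weights of deformed Wigner matrices.

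Section 2 contains the definitions and the theorems, and Section 3 the graph estimates. In Section 4 we prove Theorem 2.5, assuming the operator Dyson equation, which is established in Section 5. Theorems 2.6 and 2.4 are proved in Section 6. Uniqueness at weak coupling is shown in Appendix A.

## 2. Definition and Results

### 2.1. Definition of the model

Let $a_1,\dots,a_N$ be the annihilation operators on the fermionic Fock space $\mathcal F_N$ over $\mathbb C^N$. Thus $\{a_i,a_j^*\}=\delta_{ij}$ and $\{a_i,a_j\}=0$.

**Definition 2.1.** Fix $\lambda>0$ and set $s^2:=2\lambda^2N^{-3}$. Let $(J_{ijkl})_{i<j,\,k<l}$ be a GUE matrix with rows $(i,j)$, columns $(k,l)$ and $\mathbb E|J_{ijkl}|^2=s^2$. Extend $J$ antisymmetrically in $(i,j)$ and in $(k,l)$, and define
$$
H:=\sum_i\varepsilon_ia_i^*a_i+\frac14\sum_{i,j,k,l}J_{ijkl}\,a_i^*a_j^*a_la_k .\tag{2.1}
$$

The couplings for different $N$ may be realized on one probability space in any way. The following assumption is in force throughout.

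**Assumption 2.2.** The levels $\varepsilon_i\equiv\varepsilon_i^{(N)}\in[-1,1]$ are deterministic. Their empirical distribution converges weakly to $\rho(\varepsilon)\,d\varepsilon$, where $\rho\in L^p$ for some $p\in(3/2,\infty)$. The particle number satisfies $M/N\to f\in(0,1)$. The *free Fermi level* $\varepsilon_F$ satisfies
$$
\int_{-\infty}^{\varepsilon_F}\rho(\varepsilon)\,d\varepsilon=f,
$$
and $\rho>0$ almost everywhere in a neighborhood of $\varepsilon_F$.

Let $E_0$ be the smallest eigenvalue of $H$ on the $M$-particle subspace. A *low-energy sequence* is a sequence of states $\omega_N$ on these subspaces, pure or mixed, such that
$$
\omega_N(H)=E_0+o(N).\tag{2.2}
$$
The states may depend on $J$ in any way. Ground states are examples, and so are canonical Gibbs states at inverse temperatures $\beta_N\to\infty$.

### 2.2. The Dyson equation at zero temperature

For a measure $\nu$ on $\mathbb R$, let $\check\nu$ denote its image under $x\mapsto-x$. Given finite positive measures $\nu_+$ and $\nu_-$, set
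$$
\sigma:=\lambda^2\big(\nu_+*\nu_+*\check\nu_-+\nu_-*\nu_-*\check\nu_+\big),\qquad \Sigma(z):=\int\frac{\sigma(dx)}{z-x}.\tag{2.3}
$$
For $\varepsilon\in\mathbb R$, let $\nu_\varepsilon$ be the probability measure determined by
$$
\int\frac{\nu_\varepsilon(dx)}{z-x}=\frac1{z-\varepsilon-\Sigma(z)},\qquad(z\in\mathbb C^+).\tag{2.4}
$$

**Definition 2.3.** A *solution* is a triple $(\nu_+,\nu_-,\mu)$ with $\mu\in\mathbb R$ such that $\nu_-$ has mass $f$ and support in $(-\infty,\mu]$, $\nu_+$ has mass $1-f$ and support in $[\mu,\infty)$, and
$$
\nu:=\nu_++\nu_-=\int\nu_\varepsilon\,\rho(\varepsilon)\,d\varepsilon .\tag{2.5}
$$
Its *occupation profile* and *residue* are
$$
n(\varepsilon):=\nu_\varepsilon\big((-\infty,\mu)\big),\qquad Z:=\Big(1+\int\frac{\sigma(dx)}{(x-\mu)^2}\Big)^{-1}\in[0,1).\tag{2.6}
$$

This is the spectral form of the usual equation $\Sigma(\tau)=-\lambda^2G(\tau)^2G(-\tau)$, with chemical potential $\mu$.

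### 2.3. Main results

#### 2.3.1. Occupation numbers

**Theorem 2.4.** *Let $\lambda>0$. Almost surely, the following holds for every low-energy sequence. Each subsequence has a further subsequence along which*
$$
\frac1N\sum_{i=1}^N\big|\omega_N(a_i^*a_i)-\bar n(\varepsilon_i)\big|\to0\tag{2.7}
$$
*for some function $\bar n:\mathbb R\to[0,1]$. This function is continuous on $\mathbb R\setminus\{\varepsilon_F\}$ and has one-sided limits at $\varepsilon_F$. Its jump $\bar Z:=\bar n(\varepsilon_F-)-\bar n(\varepsilon_F+)$ has the following properties.*

1. *If $\rho(\varepsilon)\le C|\varepsilon-\varepsilon_F|^{-\gamma}$ near $\varepsilon_F$ for some $\gamma<1/3$, then $\bar Z>0$.*
2. *If $\rho(\varepsilon)\ge c|\varepsilon-\varepsilon_F|^{-1/3}$ near $\varepsilon_F$, then $\bar Z=0$.*
3. *If $\rho$ is bounded above and below by positive constants near $\varepsilon_F$, then there is $C$, depending only on $\rho$ and $f$, such that*
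$$
\frac1C\,\frac{\lambda^2}{1+\lambda}\le\frac1{\bar Z}-1\le C\,\frac{\lambda^2}{1+\lambda}.\tag{2.8}
$$

#### 2.3.2. Quasiparticles

The next theorem identifies the limit points. Write $a_i(t):=e^{\mathrm itH}a_ie^{-\mathrm itH}$.

**Theorem 2.5.** *Almost surely, the following holds for every low-energy sequence. For each subsequence there are a further subsequence and a probability measure $\Pi$ on the set of solutions such that (2.7) holds with $\bar n=\mathbb E_\Pi\, n$, and*
$$
\frac1N\sum_{i=1}^N\Big|\omega_N\big(\{a_i(t),a_i^*\}\big)-\mathbb E_\Pi\int e^{-\mathrm itx}\,\nu_{\varepsilon_i}(dx)\Big|\to0,\qquad(t\in\mathbb R).\tag{2.9}
$$

In particular, solutions exist. They all have the following structure.

**Theorem 2.6.** *Let $(\nu_+,\nu_-,\mu)$ be a solution.*

1. *The integral $\Sigma(\mu)$ converges absolutely, and $\mu-\Sigma(\mu)=\varepsilon_F$.*
2. *The profile $n$ is continuous away from $\varepsilon_F$, and $n(\varepsilon_F-)-n(\varepsilon_F+)=Z$. If $Z>0$, then as $\kappa\to0$ the image of $\nu_{\varepsilon_F+\kappa}$ under $x\mapsto(x-\mu)/\kappa$ converges vaguely to $Z\delta_Z$.*
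3. *Statements (1)–(3) of Theorem 2.4 hold with $Z$ in place of $\bar Z$.*
4. *If $\rho$ is continuous and positive at $\varepsilon_F$, then $\Sigma$ extends continuously to $\mathbb C^+\cup\mathbb R$, and*
$$
-\operatorname{Im}\Sigma(\mu+x)=\frac\pi2\,\lambda^2\rho(\varepsilon_F)^3\,x^2\,(1+o(1)),\qquad(x\to0).\tag{2.10}
$$

Statement (1) is Luttinger's theorem. By (2), a level at $\varepsilon_F+\kappa$ produces a peak of weight $Z$ and width $o(\kappa)$ at $\mu+Z\kappa$. Hence $1/Z$ is the mass enhancement.

**Remark 2.7.** The law of the interaction is invariant under unitary changes of the one-particle basis. The theorems therefore apply to any one-body term $\sum h_{ij}a_i^*a_j$ that is independent of $J$ and whose eigenvalues satisfy Assumption 2.2. A suitably scaled GUE matrix $h$ gives the SYK$_2$+SYK$_4$ model. Another example is nearest-neighbor hopping on a discrete torus of any dimension, where $\omega_N(a_i^*a_i)$ is the momentum distribution. In that case $\rho$ has at most a logarithmic singularity inside the band, so there is a jump at every filling.

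**Remark 2.8.** If $\rho$ is bounded near $\varepsilon_F$ and $\lambda$ is small, the solution is unique; see Appendix A. Then (2.7) and (2.9) hold along the full sequence, with deterministic limits.

## 3. Preliminaries

### 3.1. Notations

We write $[N]:=\{1,\dots,N\}$. The normalized trace on $\mathcal F_N$ is $\operatorname{tr}$, and $\|\cdot\|$ is the operator norm. For a random operator $X$ we set $\|X\|_q:=(\mathbb E\|X\|^q)^{1/q}$. Constants $c,C>0$ never depend on $N$.

Let $\mathcal LX:=[X,H]$. This is a derivation, it satisfies $\mathcal L(X^*)=-(\mathcal LX)^*$, and
$$
\mathcal La_i=\varepsilon_ia_i+\frac12\sum_{j,k,l}J_{ijkl}B_{jkl},\qquad B_{jkl}:=a_j^*a_la_k .\tag{3.1}
$$
We have $\overline{J_{ijkl}}=J_{klij}$. For $I=(i,j,k,l)$ and $I'=(i',j',k',l')$,
$$
\mathbb E\,J_IJ_{I'}=s^2(\delta_{ik'}\delta_{jl'}-\delta_{il'}\delta_{jk'})(\delta_{ki'}\delta_{lj'}-\delta_{kj'}\delta_{li'}).\tag{3.2}
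$$

Our operators will depend on a set $A\subset[N]$, and all estimates will be uniform in $A$. A *weight* is a function on $[N]$ that is a finite product of the functions $i\mapsto\varepsilon_i$, $\mathbf 1_A$ and $\mathbf 1_{A^c}$. Weights are bounded by one.

### 3.2. Diagrams

**Definition 3.1.** A *diagram* $D$ is a finite multigraph with a weight on each edge. Loops are allowed, and so are circles, that is, edges without endpoints. There are three kinds of vertices:

- *couplings*, which have degree four and ordered half-edges;
- *letters*, which have degree one, are linearly ordered, and are each marked $a$ or $a^*$;
- *roots*, which have degree one.

Label each edge by an index in $[N]$. An edge then contributes its weight, a coupling contributes $J_{ijkl}$, and the letters contribute an ordered product of operators $a_i$ and $a_i^*$. The *value* $O_D(I)$ is the sum of the resulting products over all labelings that take prescribed values $I$ at the roots.

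Let $c(D)$ be the number of connected components, with circles included. We call $D$ *closed* if it has no roots. There are countably many diagrams. Let $\mathcal E_k$ be the linear span, with coefficients independent of $N$ and $A$, of the operators
$$
N^{j-c(D)}O_D,\qquad D\text{ closed},\quad j\in\mathbb Z,\quad j\le k .
$$
For example, $H\in\mathcal E_1$.

**Lemma 3.2.**

1. *We have $\mathcal E_k\mathcal E_l\subset\mathcal E_{k+l}$ and $\mathcal E_k^*=\mathcal E_k$.*
2. *The operator $\mathcal LO_D(I)$ is a combination of values of diagrams with $c(D)$ components, among which the roots are distributed as in $D$. In particular $\mathcal L\mathcal E_k\subset\mathcal E_k$.*
3. *Exchanging two consecutive letters from different components changes the sign of the value, up to the value of a diagram with one component less. In particular $[\mathcal E_k,\mathcal E_l]\subset\mathcal E_{k+l-1}$.*

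*Proof.* Products correspond to disjoint unions, and adjoints are handled by $\overline{J_{ijkl}}=J_{klij}$. By (3.1) and the Leibniz rule, $\mathcal L$ either changes a weight or replaces a letter by a coupling joined to three letters. In (3), the anticommutator either vanishes or deletes the two letters and fuses their edges, which merges the two components. Finally, each component of a closed diagram has an even number of letters, so the signs cancel when two closed diagrams are exchanged. ∎

### 3.3. Norm estimates

**Lemma 3.3.** *There is a universal constant $C$ such that, for every closed diagram $D$ with $n$ couplings and every integer $r\ge1$,*
$$
\|O_D\|_{2r}\le2^{N/(2r)}\Big(C\lambda\big(1+\sqrt{nr/N}\big)\Big)^nN^{c(D)} .\tag{3.3}
$$
*In particular, $\|X\|_{2N}\le C_XN^k$ for $X\in\mathcal E_k$. Moreover, almost surely, all closed diagrams satisfy*
$$
\limsup_{N\to\infty}\ \max_{A\subset[N]}N^{-c(D)}\|O_D\|\le(C\lambda)^n .\tag{3.4}
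$$

*Proof.* We compare with commuting variables. Let $(g_I)_{I\in[N]^4}$ be independent real standard Gaussians, and set $\widetilde J_I:=24^{-1/2}s\sum_{\pi\in S_4}g_{\pi I}$. This tensor is symmetric. By (3.2),
$$
|\mathbb EJ_IJ_{I'}|\le s^2\sum_{\pi\in S_4}\mathbf 1(I'=\pi I)=\mathbb E\widetilde J_I\widetilde J_{I'} .
$$
By Wick's formula, each mixed moment of $J$ is bounded in modulus by the corresponding moment of $\widetilde J$.

The normalized trace of a word in the $a_i,a_i^*$ has modulus at most one. It vanishes unless every index occurs an even number of times. Hence it is bounded by the expectation of the same word in independent uniform signs $x_i$. Expanding and taking absolute values, we obtain
$$
\mathbb E\operatorname{tr}(O_D^*O_D)^r\le\mathbb E\,\widetilde O_D^{\,2r},\tag{3.5}
$$
where the number $\widetilde O_D$ is obtained by replacing $J$ by $\widetilde J$, the letters by the $x_i$, and the weights by one.

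Let $\|\widetilde J\|$ be the norm of $\widetilde J$ as a four-linear form on Euclidean $\mathbb R^N$. A net argument gives $\mathbb E\|g\|\le C\sqrt N$. Gaussian concentration then gives $\|\widetilde J\|_q\le Cs(\sqrt N+\sqrt q)$.

The number $\widetilde O_D$ factorizes over components. A component without couplings contributes $N$. In a component with $n'\ge1$ couplings, choose a spanning tree. Cut each remaining edge by writing $\delta_{ij}=\mathbb E\,\xi_i\xi_j$ with a new vector $\xi$ of independent signs. The result is an average of contractions of a tree with $2n'+2$ leaves, each carrying a vector of length $\sqrt N$. Removing one coupling at a time bounds this by $\|\widetilde J\|^{n'}N^{n'+1}$. Thus
$$
|\widetilde O_D|\le(N\|\widetilde J\|)^nN^{c(D)} .
$$
Together with (3.5) and $\|O_D\|^{2r}\le2^N\operatorname{tr}(O_D^*O_D)^r$, this proves (3.3).

For $n=0$, the bound (3.4) is trivial. For $1\le n\le N$, take $r=\lceil N/n\rceil$. Markov's inequality gives $\mathbb P(\|O_D\|>(C\lambda)^nN^{c(D)})\le e^{-2N}$ with a larger universal $C$. A union bound over the $2^N$ sets $A$ and the Borel–Cantelli lemma give (3.4). ∎

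## 4. Proof of Theorem 2.5

This section uses Proposition 4.1 below, whose proof is in Section 5. It also uses two deterministic facts about solutions that are proved independently in Section 6: the measure $\nu$ has no atom at $\mu$, and $n$ is continuous away from $\varepsilon_F$.

### 4.1. Collective observables

For a weight $\varphi$ and integers $m,n\ge0$, define
$$
P^\varphi_{m,n}:=\frac1N\sum_i\varphi_i(\mathcal L^ma_i)(\mathcal L^na_i)^*,\qquad Q^\varphi_{m,n}:=\frac1N\sum_i\varphi_i(\mathcal L^na_i)^*(\mathcal L^ma_i),
$$
and
$$
R_n^\varphi:=P_{n,0}^\varphi+Q_{n,0}^\varphi=\frac1N\sum_i\varphi_i\{\mathcal L^na_i,a_i^*\}.
$$
We omit $\varphi$ when $\varphi=1$. These operators lie in $\mathcal E_0$ and preserve the particle number. They satisfy
$$
\mathcal LP^\varphi_{m,n}=P^\varphi_{m+1,n}-P^\varphi_{m,n+1},\qquad\mathcal LQ^\varphi_{m,n}=Q^\varphi_{m+1,n}-Q^\varphi_{m,n+1}.\tag{4.1}
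$$

By (3.1), $\mathcal L^na_i$ is a sum of at most $\prod_{k<n}2(2k+1)\le4^nn!$ trees. Each has at most $n$ couplings and a coefficient of modulus at most one. Hence (3.4) gives, almost surely and with $C=C(\lambda)$,
$$
\limsup_{N\to\infty}\ \max_A\ \max\big\{\|P_{m,n}^\varphi\|,\|Q_{m,n}^\varphi\|\big\}\le C^{m+n}\,m!\,n! .\tag{4.2}
$$
The moments of the self-energy are represented by
$$
S_n:=\lambda^2\sum_{k+l+m=n}\frac{(-1)^m\,n!}{k!\,l!\,m!}\big(P_{k,0}P_{l,0}Q_{0,m}+Q_{k,0}Q_{l,0}P_{0,m}\big).\tag{4.3}
$$

**Proposition 4.1 (Operator Dyson equation).** *Almost surely, for every weight $\varphi$ and every $n\ge0$,*
$$
\max_A\Big\|R_{n+1}^\varphi-R_n^{\varepsilon\varphi}-\sum_{n_1+n_2+n_3=n-1}\binom{n_2+n_3}{n_2}(\mathcal L^{n_2}S_{n_1})R_{n_3}^\varphi\Big\|=O(N^{-1/4}).\tag{4.4}
$$

### 4.2. The classical limit

Fix a realization of the couplings for which (3.4) and (4.4) hold. Fix also a low-energy sequence $\omega_N$ and an arbitrary sequence of sets $A=A_N$.

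Let $\mathcal P$ be the unital $*$-algebra generated by the sequences $P_{m,n}^\varphi$ and $Q_{m,n}^\varphi$. It is invariant under $\mathcal L$ by (4.1). By Lemmas 3.2 and 3.3, its elements are bounded sequences and their commutators have norm $O(1/N)$. Modulo sequences tending to zero in norm, $\mathcal P$ therefore generates a separable commutative $C^*$-algebra $C(\Omega)$. Denote by $X^\infty$ the function on $\Omega$ that corresponds to $X\in\mathcal P$. Positive operators give nonnegative functions.

By a diagonal argument, we may pass to a subsequence along which
$$
\omega_N(X)\to\mathbb E_\Pi X^\infty,\qquad(X\in\mathcal P),
$$
for a probability measure $\Pi$ on $\Omega$. We may also assume that $N^{-1}\sum_{i\in A}\delta_{\varepsilon_i}$ converges weakly to a measure $\rho_A$. Clearly $\rho_A\le\rho(\varepsilon)\,d\varepsilon$.

On the $M$-particle subspace, let $K:=H-E_0$, so that $0\le K\le CN$. For $Y\in\mathcal P$ we have $KY=YK-\mathcal LY$. By (2.2), $\omega_N(K^2)\le\|K\|\,\omega_N(K)=o(N^2)$. The Cauchy–Schwarz inequality thus gives
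$$
\omega_N(Y^*KY)=o(N),\qquad(Y\in\mathcal P).\tag{4.5}
$$

**Lemma 4.2.** *For every $X\in\mathcal P$ we have $(\mathcal LX)^\infty=0$, $\Pi$-almost surely.*

*Proof.* We may assume $X=X^*$. Consider the operator $N^{-1}e^{-\mathrm i\theta NX}Ke^{\mathrm i\theta NX}\ge0$ for $\theta\in\mathbb R$. Its derivative at $\theta=0$ is $-\mathrm i\mathcal LX$. Its second derivative has norm at most $N\|[X,\mathcal LX]\|\le C$. Evaluate it in $\omega_N(Y^*\cdot\,Y)$ and use (4.5). In the limit,
$$
0\le\theta\,\mathbb E_\Pi\big[|Y^\infty|^2(-\mathrm i\mathcal LX)^\infty\big]+C\theta^2,\qquad(\theta\in\mathbb R).
$$
Hence the expectation vanishes. The functions $Y^\infty$ are dense in $C(\Omega)$, and the claim follows. ∎

By (4.1) and Lemma 4.2, $(P_{m,n}^\varphi)^\infty$ and $(Q_{m,n}^\varphi)^\infty$ depend only on $m+n$, $\Pi$-almost surely. If $\varphi\ge0$, they form positive semidefinite matrices in $(m,n)$. Hamburger's theorem then gives positive measures $\nu^A_\pm$ with
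$$
(P^{\mathbf 1_A}_{m,n})^\infty=\int x^{m+n}\,\nu_+^A(dx),\qquad(Q^{\mathbf 1_A}_{m,n})^\infty=\int x^{m+n}\,\nu_-^A(dx).\tag{4.6}
$$
We define $\nu_\pm^{A^c}$ and $\nu_\pm$ in the same way from the weights $\mathbf 1_{A^c}$ and $1$.

By (4.2), all these measures have an exponential moment, so they are determined by their moments. In particular $\nu_\pm^A+\nu_\pm^{A^c}=\nu_\pm$. On the $M$-particle subspace $Q_{0,0}=M/N$ and $P_{0,0}=1-M/N$. Thus $\nu_-$ and $\nu_+$ have masses $f$ and $1-f$.

**Lemma 4.3.** *We have $\sup\operatorname{supp}\nu_-\le\inf\operatorname{supp}\nu_+$, $\Pi$-almost surely.*

*Proof.* Let $u,v$ be polynomials with rational coefficients. The operators $X_{ij}:=(u(\mathcal L)a_i)^*\,v(\mathcal L)a_j$ preserve the particle number. Define the Lindblad generator
$$
\mathcal DO:=\frac1{2N}\sum_{i,j}\big(X_{ij}^*[O,X_{ij}]+[X_{ij}^*,O]X_{ij}\big).
$$
For $t\ge0$, the map $e^{t\mathcal D}$ is a positive unital contraction on the operators of the $M$-particle subspace.

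Let $O\in\mathcal E_0$. The sums $\sum X_{ij}^*OX_{ij}$, $\sum X_{ij}^*X_{ij}O$ and $\sum OX_{ij}^*X_{ij}$ lie in $\mathcal E_2$. By Lemma 3.2(3) they agree modulo $\mathcal E_1$. Hence $\mathcal D\mathcal E_0\subset\mathcal E_0$, and $\|\mathcal D^2(H/N)\|\le C$. Taylor's formula gives
$$
0\le e^{t\mathcal D}(K/N)\le K/N+t\,\mathcal D(H/N)+Ct^2 .\tag{4.7}
$$

The operator $\mathcal D(H/N)$ is the Hermitian part of $-N^{-2}\sum X_{ij}^*\mathcal LX_{ij}$. Separate the component of $i$ from that of $j$ by Lemma 3.2(3). Modulo $\mathcal E_{-1}$ we obtain an element of $\mathcal P$, whose limit is $\Pi$-almost surely
$$
d(u,v):=\int xu^2\,d\nu_+\int v^2\,d\nu_--\int u^2\,d\nu_+\int xv^2\,d\nu_- .
$$
Evaluate (4.7) in $\omega_N(Y^*\cdot\,Y)$, let $N\to\infty$, divide by $t$, and let $t\downarrow0$. By (4.5) we get $\mathbb E_\Pi[|Y^\infty|^2d(u,v)]\ge0$ for all $Y\in\mathcal P$. Thus, $\Pi$-almost surely, $d(u,v)\ge0$ for all $u,v$.

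Because of the exponential moments, polynomials are dense in $L^2((1+|x|)\nu_\pm)$. We may therefore take for $u$ and $v$ the indicators of small intervals around points $x_+\in\operatorname{supp}\nu_+$ and $x_-\in\operatorname{supp}\nu_-$. Shrinking the intervals gives $x_+\ge x_-$. ∎

### 4.3. Proof of Theorem 2.5

Set $\mu:=\sup\operatorname{supp}\nu_-$, and define $\sigma$ and $\nu_\varepsilon$ by (2.3) and (2.4). By (4.3), $S_n^\infty$ is the $n$-th moment $\sigma_n$ of $\sigma$. By Lemma 4.2, the terms with $n_2\ge1$ in (4.4) vanish in the limit. Hence, $\Pi$-almost surely,
$$
(R_{n+1}^\varphi)^\infty=(R_n^{\varepsilon\varphi})^\infty+\sum_{k+l=n-1}\sigma_k\,(R_l^\varphi)^\infty.\tag{4.8}
$$

By the Schur complement formula, $\nu_\varepsilon$ is the spectral measure of the vector $(1,0)$ for the operator
$$
(\alpha,\psi)\mapsto\Big(\varepsilon\alpha+\int\psi\,d\sigma,\ \alpha+x\psi\Big)\quad\text{on }\mathbb C\oplus L^2(\sigma).
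$$
Its moments $r_n(\varepsilon)$ are therefore polynomials in $\varepsilon$, with $r_0=1$ and $r_{n+1}=\varepsilon r_n+\sum_{k+l=n-1}\sigma_kr_l$. Since $R_0^\varphi=N^{-1}\sum_i\varphi_i$, induction on $n$ in (4.8) gives
$$
(R_n^{\varepsilon^k\mathbf 1_A})^\infty=\int\varepsilon^kr_n(\varepsilon)\,\rho_A(d\varepsilon),\qquad(k,n\ge0).
$$
The measure $\nu_+^A+\nu_-^A$ is determined by its moments, so
$$
\nu_+^A+\nu_-^A=\int\nu_\varepsilon\,\rho_A(d\varepsilon).\tag{4.9}
$$
The same argument with the weights $\varepsilon^k$ gives (2.5). Thus $(\nu_+,\nu_-,\mu)$ is $\Pi$-almost surely a solution.

Since $\nu_\pm^A\le\nu_\pm$ and $\nu(\{\mu\})=0$, the measure $\nu_-^A$ is the restriction of (4.9) to $(-\infty,\mu)$. Its mass is $\int n\,d\rho_A$. With $\bar n:=\mathbb E_\Pi n$ we obtain
$$
\frac1N\sum_{i\in A}\omega_N(a_i^*a_i)=\omega_N\big(Q_{0,0}^{\mathbf 1_A}\big)\to\int\bar n\,d\rho_A=\lim_{N\to\infty}\frac1N\sum_{i\in A}\bar n(\varepsilon_i).\tag{4.10}
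$$
The last equality holds because $\bar n$ is bounded and continuous away from one point, and $\rho_A$ has no atoms.

Next, let $\Phi_N(t):=N^{-1}\sum_{i\in A}\omega_N(\{a_i(t),a_i^*\})$. Its $n$-th derivative at zero is $(-\mathrm i)^n\omega_N(R_n^{\mathbf 1_A})$. By the Cauchy–Schwarz inequality and (4.2),
$$
\sup_t|\Phi_N^{(n)}(t)|\le\|P_{n,n}\|^{1/2}+\|Q_{n,n}\|^{1/2}\le2C^nn!+o(1).
$$
So $(\Phi_N)$ is precompact in $C^\infty_{\rm loc}(\mathbb R)$, and each limit point is real analytic on $\mathbb R$. Comparing Taylor coefficients at zero and using (4.9), we find
$$
\Phi_N(t)\to\mathbb E_\Pi\iint e^{-\mathrm itx}\,\nu_\varepsilon(dx)\,\rho_A(d\varepsilon)=\lim_{N\to\infty}\frac1N\sum_{i\in A}\mathbb E_\Pi\int e^{-\mathrm itx}\,\nu_{\varepsilon_i}(dx).\tag{4.11}
$$

To conclude, first choose a subsequence along which $\omega_N$ converges on all polynomials in the unweighted $P_{m,n}$ and $Q_{m,n}$. This fixes the law of $(\nu_+,\nu_-,\mu)$, which is the measure in the theorem. For any sets $A_N$, every further subsequence contains one along which (4.10) and (4.11) hold with this same law. Hence the differences between the first and last sums in (4.10) and (4.11) tend to zero uniformly in $A$. Since $\sum_i|z_i|\le4\max_A|\sum_{i\in A}z_i|$ for complex numbers $z_i$, we obtain (2.7) and (2.9). ∎

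## 5. The Operator Dyson Equation

We now prove Proposition 4.1. Let $\partial_I$ be the derivation on polynomials in $J$ defined by $\partial_IJ_{I'}:=s^{-2}\mathbb E J_IJ_{I'}$. For a polynomial $F$ and $I=(i,j,k,l)$, Wick's formula and (3.2) give
$$
\mathbb E\,J_IF=s^2\,\mathbb E\,\partial_IF,\qquad\partial_IH=B_{jkl}^*a_i .\tag{5.1}
$$
On diagrams, $\partial_I$ produces a signed sum of terms in which one coupling is deleted and its four half-edges end in roots.

Fix $n$ and $\varphi$, and set
$$
U_I:=\frac{\varphi_i}{2N}\{\mathcal L^nB_{jkl},a_i^*\}.
$$
By (3.1),
$$
R_{n+1}^\varphi-R_n^{\varepsilon\varphi}=\sum_IJ_IU_I=s^2\sum_I\partial_IU_I+\Delta,\qquad\Delta:=\sum_I\big(J_IU_I-s^2\partial_IU_I\big).\tag{5.2}
$$

Both lemmas below use the following observation. For any $m$, the operator $\mathcal L^mB_{jkl}$ is a combination of diagrams made of three trees, rooted at $j$, $k$ and $l$, with an odd number of letters in total. Taking the anticommutator with $a_i$ or $a_i^*$ turns one of these letters into a root with label $i$. Therefore:

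> $(\ast)$ The operators $\{\mathcal L^mB_{jkl},a_i\}$ and $\{\mathcal L^mB_{jkl},a_i^*\}$ are combinations of diagrams with four roots and only three components, each of which contains a root.

### 5.1. The main term

**Lemma 5.1.** *Modulo $\mathcal E_{-1}$,*
$$
s^2\sum_I\partial_IU_I\equiv\sum_{n_1+n_2+n_3=n-1}\binom{n_2+n_3}{n_2}(\mathcal L^{n_2}S_{n_1})R_{n_3}^\varphi .
$$

*Proof.* Abbreviate $B=B_{jkl}$. By (5.1),
$$
\partial_I\mathcal L^nB=\sum_{n_1+n'=n-1}\mathcal L^{n'}\big[\mathcal L^{n_1}B,\,B^*a_i\big],
$$
and
$$
[\mathcal L^{n_1}B,B^*a_i]=\{\mathcal L^{n_1}B,B^*\}\,a_i-B^*\{\mathcal L^{n_1}B,a_i\}.\tag{5.3}
$$
The prefactor in $s^2\sum_I\partial_IU_I$ is $s^2/(2N)=\lambda^2N^{-4}$.

Consider the second term in (5.3). Multiplying by $B^*$ and $a_i^*$ and summing over $I$ turns the four roots in $(\ast)$ into letters, and $\mathcal L^{n'}$ preserves the number of components. The resulting closed diagrams have three components. This term therefore contributes an element of $N^{-4}\mathcal E_3=\mathcal E_{-1}$.

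The first term in (5.3) contributes
$$
\frac1N\sum_i\varphi_i\big\{\mathcal L^{n'}(\widetilde S_{n_1}a_i),a_i^*\big\},\qquad\widetilde S_m:=\frac{\lambda^2}{N^3}\sum_{j,k,l}\{\mathcal L^mB_{jkl},B_{jkl}^*\}.\tag{5.4}
$$
Write $a^{(m)}:=\mathcal L^ma$. By the Leibniz rule, $\{\mathcal L^mB,B^*\}$ is the sum over $m_1+m_2+m_3=m$ of
$$
\frac{(-1)^{m_1}m!}{m_1!\,m_2!\,m_3!}\Big((a_j^{(m_1)})^*a_l^{(m_2)}a_k^{(m_3)}a_k^*a_l^*a_j+a_k^*a_l^*a_j(a_j^{(m_1)})^*a_l^{(m_2)}a_k^{(m_3)}\Big).
$$
In both words the three indices are nested. By Lemma 3.2(3), the three components can be separated without a change of sign, modulo terms of lower order. Comparing with (4.3) gives $\widetilde S_m\equiv S_m$ modulo $\mathcal E_{-1}$.

Finally, expand $\mathcal L^{n'}$ in (5.4) by the Leibniz rule and move $a_i^*$ through $\mathcal L^{n_2}\widetilde S_{n_1}$. By Lemma 3.2(3), the error again lies in $\mathcal E_{-1}$. ∎

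### 5.2. The fluctuation term

**Lemma 5.2.** *We have $\|\Delta\|_{2N}\le CN^{-1/4}$, uniformly in $A$.*

*Proof.* It suffices to bound the Hermitian operators $T:=\zeta\Delta+\bar\zeta\Delta^*$ for $\zeta\in\{1,\mathrm i\}$. By (5.2) and Lemma 5.1, $T\in\mathcal E_0$. Put $W_I:=\partial_IT$ and
$$
\mathsf U:=\sum_I(U_IU_I^*+U_I^*U_I),\qquad\mathsf W:=\sum_I(W_IW_I^*+W_I^*W_I).
$$

Each of these sums glues two diagrams along their roots. After gluing, the rooted components of the two diagrams together form no more components than the rooted components of either one. By $(\ast)$ and the factor $1/N$ in $U_I$, we get $\mathsf U\in N^{-2}\mathcal E_3=\mathcal E_1$.

For $\mathsf W$, consider a term $N^{-c}O_D$ of $T$, where $c=c(D)$. Deleting a coupling leaves $c-1$ components without roots and at most four with roots. Gluing two such terms gives at most $(c-1)+(c'-1)+4$ components, with prefactor $N^{-c-c'}$. Hence $\mathsf W\in\mathcal E_2$. Lemma 3.3 now yields
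$$
\|\mathsf U\|_N\le CN,\qquad\|\mathsf W\|_N\le CN^2.\tag{5.5}
$$

Integration by parts (5.1) gives
$$
\mathbb E\operatorname{tr}T^{2N}=2\operatorname{Re}\Big(\zeta\,\mathbb E\operatorname{tr}\Delta T^{2N-1}\Big)=2s^2\operatorname{Re}\Big(\zeta\sum_{q+q'=2N-2}\ \sum_I\mathbb E\operatorname{tr}U_IT^qW_IT^{q'}\Big).
$$
Work in an eigenbasis of $T$, with eigenvalues $t_\alpha$. Use $|t_\alpha|^q|t_\beta|^{q'}\le t_\alpha^{2N-2}+t_\beta^{2N-2}$ and the Cauchy–Schwarz inequality in $(I,\alpha,\beta)$. This gives
$$
\Big|\sum_I\operatorname{tr}U_IT^qW_IT^{q'}\Big|\le\big(\operatorname{tr}\mathsf UT^{2N-2}\big)^{1/2}\big(\operatorname{tr}\mathsf WT^{2N-2}\big)^{1/2}\le\|\mathsf U\|^{1/2}\|\mathsf W\|^{1/2}\operatorname{tr}T^{2N-2}.
$$
By Hölder's inequality,
$$
\mathbb E\operatorname{tr}T^{2N}\le4Ns^2\,\|\mathsf U\|_N^{1/2}\,\|\mathsf W\|_N^{1/2}\,\big(\mathbb E\operatorname{tr}T^{2N}\big)^{1-1/N}.
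$$
By (5.5), $(\mathbb E\operatorname{tr}T^{2N})^{1/N}\le CN\cdot N^{-3}\cdot N^{1/2}\cdot N=CN^{-1/2}$. The claim follows from $\|T\|^{2N}\le2^N\operatorname{tr}T^{2N}$. ∎

*Proof of Proposition 4.1.* By Lemma 5.2 and Markov's inequality, $\mathbb P(\|\Delta\|>eCN^{-1/4})\le e^{-2N}$. A union bound over $A$ and the Borel–Cantelli lemma give $\max_A\|\Delta\|=O(N^{-1/4})$ almost surely. By (3.4), elements of $\mathcal E_{-1}$ have norm $O(1/N)$, uniformly in $A$. Now combine (5.2) with Lemma 5.1. ∎

## 6. Proof of Theorems 2.6 and 2.4

Fix a solution. We translate $\nu_\pm$, $\nu_\varepsilon$ and $\sigma$ by $-\mu$, keep their names, and let $\Sigma$ refer to the translated $\sigma$. Relation (2.3) is unchanged. Its two summands are now supported in $[0,\infty)$ and $(-\infty,0]$, respectively. Set
$$
w(z):=z+\mu-\Sigma(z),\qquad m_\rho(w):=\int\frac{\rho(\varepsilon)\,d\varepsilon}{w-\varepsilon}.
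$$
Then $\operatorname{Im}w(z)\ge\operatorname{Im}z$, and the equations become
$$
G_\varepsilon(z):=\int\frac{\nu_\varepsilon(dx)}{z-x}=\frac1{w(z)-\varepsilon},\qquad G(z):=\int\frac{\nu(dx)}{z-x}=m_\rho(w(z)).\tag{6.1}
$$
Constants in this section depend only on $\rho$ and $f$, unless they carry a subscript.

### 6.1. A priori bounds

For $y>0$ and $w\in\mathbb C^+$ we have
$$
\nu([-y,y])\le2y\,|\operatorname{Im}G(\mathrm iy)|,\qquad|\operatorname{Im}m_\rho(w)|\le\min\big\{(\operatorname{Im}w)^{-1},\,C(\operatorname{Im}w)^{-1/p}\big\},\tag{6.2}
$$
where the last bound is Hölder's inequality. Hence $\nu([-y,y])\le Cy^{1-1/p}$, and $\nu$ has no atom at zero.

Let $b_+(y):=\nu_+([0,y])$, $b_-(y):=\nu_-([-y,0])$ and $F(y):=\sigma([-y,y])$. From (2.3),
$$
F(y)\le\lambda^2\,b_+(y)\,b_-(y)\,\big(b_+(y)+b_-(y)\big)\le F(3y).\tag{6.3}
$$

**Lemma 6.1.** *We have $F(y)\le10\,\lambda^{1/2}y^{3/2}$ for all $y>0$. The integral in $w_0:=\mu+\int x^{-1}\sigma(dx)$ converges absolutely. If $0<\theta\le1$, $|z|\le2y$ and $\operatorname{Im}z\ge\theta y$, then*
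$$
|w(z)-w_0|\le C\theta^{-1}\big(y+\sqrt{\lambda y}\,\big).\tag{6.4}
$$

*Proof.* Let $t$ be the middle term in (6.3), and let $b:=b_+(y)+b_-(y)$. Then
$$
\operatorname{Im}w(\mathrm iy)=y+\int\frac{y\,\sigma(dx)}{x^2+y^2}\ge\frac{F(3y)}{10y}\ge\frac t{10y}.\tag{6.5}
$$
By (6.2), $b\le2y/\operatorname{Im}w(\mathrm iy)$, so $tb\le20y^2$. Also $t\le\lambda^2b^3$. Thus $t^4\le\lambda^2(20y^2)^3$, which gives the bound on $F$ and the convergence of the integral.

Next,
$$
w(z)-w_0=z\Big(1+\int\frac{\sigma(dx)}{x(x-z)}\Big).\tag{6.6}
$$
The assumptions on $z$ give $|x-z|\ge\theta(|x|+y)/4$. A dyadic decomposition and the bound on $F$ give $\int|x|^{-1}(|x|+y)^{-1}\sigma(dx)\le C\sqrt{\lambda/y}$. This proves (6.4). ∎

### 6.2. Luttinger's theorem

*Proof of Theorem 2.6(1).* We must show that $w_0=\varepsilon_F$. For $x\ne0$ we have $\int_0^\infty\operatorname{Re}(\mathrm iy-x)^{-1}dy=-\frac\pi2\operatorname{sgn}x$. Hence
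$$
\int_0^\infty\operatorname{Re}G(\mathrm iy)\,dy=\pi\Big(f-\frac12\Big).
$$
Let $\vartheta(y):=\int\arg(w(\mathrm iy)-\varepsilon)\,\rho(\varepsilon)\,d\varepsilon$, with the argument in $(0,\pi)$. Then $\vartheta'(y)=\operatorname{Re}[w'(\mathrm iy)G(\mathrm iy)]$ and $\vartheta(\infty)=\pi/2$. By (6.4), $\vartheta(0+)=\pi\int_{w_0}^\infty\rho$. Since $w'(z)=1+\int(z-x)^{-2}\sigma(dx)$, integrating $\vartheta'$ gives
$$
\int_{-\infty}^{w_0}\rho(\varepsilon)\,d\varepsilon=f+\frac L{2\pi},\qquad L:=\int_{\mathbb R}dy\iint\frac{\sigma(dx)\,\nu(dx')}{(\mathrm iy-x)^2(\mathrm iy-x')},\tag{6.7}
$$
provided that the triple integral converges absolutely.

To check this, note that the inner double integral of the modulus is at most $C_\lambda|y|^{-3}$. It remains to consider $0<y\le1/2$. Put $\eta:=\operatorname{Im}w(\mathrm iy)$, so that $\eta\le C_\lambda\sqrt y$ by (6.4). By the identity in (6.5), $\int|\mathrm iy-x|^{-2}\sigma(dx)\le\eta/y$, and $y\mapsto y\operatorname{Im}w(\mathrm iy)$ is increasing. For $y'\ge y$ we therefore have
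$$
(\operatorname{Im}w(\mathrm iy'))^2\ge y'\operatorname{Im}w(\mathrm iy')\ge y\eta .
$$
By (6.2), $\nu([-y',y'])\le Cy'(y\eta)^{-1/(2p)}$ for all $y'\ge y$. A dyadic decomposition gives
$$
\int\frac{\nu(dx')}{|\mathrm iy-x'|}\le C_\lambda|\log y|\,(y\eta)^{-1/(2p)}.
$$
The product of the two bounds is at most $C_\lambda|\log y|\,y^{-1/2-3/(4p)}$. This is integrable at zero because $p>3/2$.

We may thus integrate over $y$ first. For $x,x'\neq0$, the residue theorem gives
$$
\int_{\mathbb R}\frac{dy}{(\mathrm iy-x)^2(\mathrm iy-x')}=\frac{2\pi\operatorname{sgn}x}{(x-x')^2}\,\mathbf 1(xx'<0).
$$
By (2.3), the regions $x>0>x'$ and $x<0<x'$ contribute to $L$ the finite amounts
$$
\pm2\pi\lambda^2\int\frac{\nu_+(dx_1)\,\nu_+(dx_2)\,\nu_-(dx_3)\,\nu_-(dx_4)}{(x_1+x_2-x_3-x_4)^2}.
$$
Hence $L=0$. Since $\rho>0$ almost everywhere near $\varepsilon_F$, (6.7) forces $w_0=\varepsilon_F$. ∎

### 6.3. The jump

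*Proof of Theorem 2.6(2).* By (6.1), $\nu_\varepsilon$ is weakly continuous in $\varepsilon$. If $\varepsilon\ne\varepsilon_F$, then $G_\varepsilon(\mathrm iy)$ stays bounded as $y\downarrow0$. So $\nu_\varepsilon(\{0\})=0$, and $n$ is continuous at $\varepsilon$.

At the Fermi level, (6.6) gives
$$
\nu_{\varepsilon_F}(\{0\})=\lim_{y\downarrow0}\mathrm iy\,G_{\varepsilon_F}(\mathrm iy)=\lim_{y\downarrow0}\Big(1+\int\frac{\sigma(dx)}{x(x-\mathrm iy)}\Big)^{-1}=Z .
$$
For $Z>0$ the last step is dominated convergence. For $Z=0$ it holds because the real part $\int(x^2+y^2)^{-1}\sigma(dx)$ diverges. In the latter case $n$ is also continuous at $\varepsilon_F$, and we are done.

Let $Z>0$. By (6.6) and dominated convergence, $(w(|\kappa|z)-\varepsilon_F)/|\kappa|\to z/Z$ for each $z\in\mathbb C^+$. Hence
$$
|\kappa|\,G_{\varepsilon_F+\kappa}(|\kappa|z)\to\frac Z{z\mp Z},\qquad(\kappa\to0\pm).
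$$
This is the asserted vague convergence. In particular,
$$
\nu_{\varepsilon_F+\kappa}\big((0,2\kappa)\big)\to Z,\qquad\nu_{\varepsilon_F-\kappa}\big((-2\kappa,0)\big)\to Z,\qquad(\kappa\downarrow0).\tag{6.8}
$$
For $r>0$, weak continuity and (6.8) give
$$
\limsup_{\kappa\downarrow0}\nu_{\varepsilon_F+\kappa}\big([-r,0)\big)\le\nu_{\varepsilon_F}([-r,r])-Z,
$$
and the right side tends to zero with $r$. It follows that $n(\varepsilon_F+)=\nu_{\varepsilon_F}((-\infty,0))$. In the same way $1-n(\varepsilon_F-)=\nu_{\varepsilon_F}((0,\infty))$. The jump is therefore $\nu_{\varepsilon_F}(\{0\})=Z$. ∎

### 6.4. Estimates on the residue

*Proof of Theorem 2.6(3).* We use the identity
$$
Z^{-1}-1=2\int_0^\infty F(y)\,y^{-3}\,dy .\tag{6.9}
$$
In each of the three cases, choose $r_0\in(0,1/2]$ such that the hypothesis on $\rho$ holds for $|\varepsilon-\varepsilon_F|\le2r_0$. Let $\mathbb D:=\{w\in\mathbb C^+:|w-\varepsilon_F|\le r_0\}$.

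*Case (1).* We may assume $\gamma\ge0$. Then $|\operatorname{Im}m_\rho(w)|\le C(\operatorname{Im}w)^{-\gamma}$ on $\mathbb D$. By (6.4), $w(\mathrm iy)\in\mathbb D$ for $y\le y_0:=c/(1+\lambda)$. For such $y$, (6.2) and (6.3) give $b_\pm(y)\le Cy^{1-\gamma}$ and $F(y)\le C\lambda^2y^{3-3\gamma}$. For $y>y_0$ we use Lemma 6.1 or the trivial bound $F\le\lambda^2$. Since $\gamma<1/3$, (6.9) yields
$$
Z^{-1}-1\le C\lambda^2y_0^{1-3\gamma}+C\min\big\{\lambda^{1/2}y_0^{-1/2},\,\lambda^2y_0^{-2}\big\}<\infty.\tag{6.10}
$$

*Case (2).* Suppose that $Z>0$. By (2.5) and (6.8), for small $y$,
$$
b_\pm(2y)\ge\frac Z2\int_0^y\rho(\varepsilon_F\pm\kappa)\,d\kappa\ge cZy^{2/3}.
$$
By (6.3), $F(6y)\ge c\lambda^2Z^3y^2$. Then (6.9) diverges, which contradicts $Z>0$.

*Case (3).* The upper bound in (2.8) is (6.10) with $\gamma=0$. For the lower bound, note that $c_1\le|\operatorname{Im}m_\rho|\le C_1$ on $\mathbb D$. Set $\theta:=c_1/(10C_1)$ and $z_\pm:=\pm y+\mathrm i\theta y$. By (6.4), we can choose $y=c/(1+\lambda)$ such that $w(z_\pm)$ and $w(\mathrm iy)$ lie in $\mathbb D$.

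If $|x\mp y|\ge y$, then $x^2+y^2\le5(x\mp y)^2$. Splitting the integral for $\operatorname{Im}G(z_\pm)$ accordingly gives
$$
c_1\le|\operatorname{Im}G(z_\pm)|\le\frac{b_\pm(2y)}{\theta y}+5\theta\,|\operatorname{Im}G(\mathrm iy)|\le\frac{b_\pm(2y)}{\theta y}+\frac{c_1}2 .
$$
Thus $b_\pm(2y)\ge cy$. By (2.6) and (6.3),
$$
Z^{-1}-1\ge\frac{F(6y)}{36y^2}\ge c\lambda^2y\ge\frac{c\,\lambda^2}{1+\lambda}.
$$
This is the lower bound in (2.8). ∎

### 6.5. Damping

*Proof of Theorem 2.6(4).* For $y>0$, the kernel $-\pi^{-1}\operatorname{Im}G_\varepsilon(x+\mathrm iy)$ is nonnegative. By (6.1) it has integral one both in $x$ and in $\varepsilon$. By Jensen's inequality, the $L^{3/2}$ norm of $\pi^{-1}\operatorname{Im}G(\cdot+\mathrm iy)$ is at most that of $\rho$. Hence $\nu$ has a density $\nu'\in L^{3/2}$.

By the Hausdorff–Young inequality, the Fourier transforms of $\nu_\pm$ lie in $L^3$. By (2.3), $\hat\sigma(t):=\int e^{-\mathrm itx}\sigma(dx)$ is then integrable. Therefore $\Sigma(z)=-\mathrm i\int_0^\infty e^{\mathrm izt}\hat\sigma(t)\,dt$ extends continuously to the real axis, and $\sigma$ has the continuous density $-\pi^{-1}\operatorname{Im}\Sigma$.

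It follows that $w(z)\to\varepsilon_F$ as $z\to0$ in $\mathbb C^+$, from any direction. Since $\rho$ is continuous at $\varepsilon_F$, (6.1) gives $-\pi^{-1}\operatorname{Im}G(z)\to\rho(\varepsilon_F)$. Thus $\nu'(x)\to\rho(\varepsilon_F)$ as $x\to0$ outside a null set. For almost every $x>0$, (2.3) shows that the density of $\sigma$ at $\pm x$ is
$$
\lambda^2\iint_{x_1,x_2>0,\ x_1+x_2<x}\nu'(\pm x_1)\,\nu'(\pm x_2)\,\nu'\big(\mp(x-x_1-x_2)\big)\,dx_1\,dx_2 .
$$
The domain has area $x^2/2$, and the integrand tends to $\rho(\varepsilon_F)^3$ uniformly as $x\downarrow0$. Since the density of $\sigma$ is continuous, (2.10) follows. ∎

### 6.6. Proof of Theorem 2.4

By Theorem 2.5, (2.7) holds along a subsequence with $\bar n=\mathbb E_\Pi n$. By Theorem 2.6(2) and dominated convergence, $\bar n$ is continuous away from $\varepsilon_F$, and its jump is $\bar Z=\mathbb E_\Pi Z$. Statements (1) and (2) now follow from Theorem 2.6(3). The bounds (2.8) confine $Z$ to an interval that does not depend on the solution, so they hold for $\bar Z$ as well. ∎

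## Appendix A

**Lemma A.1.** *Suppose that $\rho$ is bounded near $\varepsilon_F$. There is $\lambda_0>0$, depending on $\rho$ and $f$, such that the solution is unique for $\lambda\le\lambda_0$.*

*Proof.* We use the notation of Section 6. By (6.10) with $\gamma=0$, every solution satisfies $Z^{-1}-1\le C\lambda^2\le1/2$ for small $\lambda$. By (6.6), $w(\mathrm iy)$ then lies in the disc with center $\varepsilon_F+\mathrm iy$ and radius $y/2$. On this disc $|\operatorname{Im}m_\rho|\le C$, and hence
$$
|m_\rho'(w)|\le\frac{|\operatorname{Im}m_\rho(w)|}{\operatorname{Im}w}\le\frac Cy .\tag{A.1}
$$
By (6.2) we also get $\nu([-y,y])\le Cy$ for all $y>0$.

For $\tau>0$, set
$$
g_\pm(\tau):=\int e^{-\tau|x|}\nu_\pm(dx),\qquad h_\pm(\tau):=\lambda^2\int_\tau^\infty g_\pm(\tau')^2g_\mp(\tau')\,d\tau' .
$$
Then $g_\pm(\tau)\le C/(1+\tau)$. By (2.3) and (6.6), in the sense of Fourier transforms on $L^2$,
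$$
G(\mathrm iy)=\sum_\pm\mp\int_0^\infty e^{\pm\mathrm iy\tau}g_\pm(\tau)\,d\tau,\qquad\frac{w(\mathrm iy)-\varepsilon_F}{\mathrm iy}=1+\sum_\pm\int_0^\infty e^{\pm\mathrm iy\tau}h_\pm(\tau)\,d\tau .
$$

Consider two solutions, each translated by its own chemical potential, and denote differences by $\delta$. By (A.1) and complex conjugation, $|\delta G(\mathrm iy)|\le C|\delta w(\mathrm iy)|/|y|$ for $y\neq0$. Plancherel's theorem and Hardy's inequality give
$$
\sum_\pm\|\delta g_\pm\|_{L^2}\le C\sum_\pm\|\delta h_\pm\|_{L^2}\le C\lambda^2\sum_\pm\big\|\tau\,\delta(g_\pm^2g_\mp)\big\|_{L^2}\le C\lambda^2\sum_\pm\|\delta g_\pm\|_{L^2}.
$$
For small $\lambda$ this forces $\delta g_\pm=0$, so the translated measures coincide. By Theorem 2.6(1), the chemical potentials coincide too. ∎
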